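# Bose–Einstein Condensate: Counting Statistics of the Exact Ground State in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of non-condensed particles in the exact ground state of a uniform Bose gas with a soft repulsive potential. The volume is sent to infinity first, at fixed density and coupling. We prove that at weak coupling the logarithm of the generating function, per unit volume, tends to that of Bogoliubov's squeezed pairs. This gives the exponential rate of every depletion below the Bogoliubov value, down to the event that all particles are condensed. At short range the rate function depends only on the density and the scattering length, and its curvature corresponds to the normal fluctuations $2\sqrt{\pi\rho a^3}\,N$.

---

Now that the quantum depletion [1] and the fluctuations of the condensate population [2] have been measured, it is natural to ask for the whole distribution of this population. Giorgini, Pitaevskii and Stringari [3] found its variance in Bogoliubov theory. Navez [4] computed the distribution in a number-projected, squeezed Hartree–Fock–Bogoliubov (HFB) state and found a Gaussian envelope with the same variance. Kocharovsky, Kocharovsky and Scully [5] obtained all the cumulants. These calculations start from an approximate state.

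For the exact ground state, exponential bounds [6] and the limiting generating function [7,8] are known in the mean-field or Gross–Pitaevskii scalings. There the box is comparable to the healing length and the depletion stays bounded. In the thermodynamic limit, the mean depletion of the dilute gas has recently been derived [9]. To our knowledge its distribution has not been determined.

In this Letter, we determine the lower side of this distribution, to exponential accuracy, in the thermodynamic limit. The energy gap closes in this limit, so we do not approximate the ground state in norm. We compute the entropy of its position distribution instead, and combine it with two bounds on path integrals.

The Hamiltonian of $N$ bosons in a periodic cube of volume $V=N/\rho$ is ($\hbar=2m=1$)

$$H=-\sum_j\Delta_j+\frac1\rho\sum_{i<j}v(x_i-x_j).\tag{1}$$

Here $v\not\equiv0$ is an even Schwartz function on $\mathbb R^3$ with $v\ge0$ and $\hat v\ge0$, for example a Gaussian. All kernels are periodized. The Born scattering length is $a=\hat v_0/8\pi\rho$. Thus the healing length is fixed and the gas parameter $\rho a^3$ is proportional to $\rho^{-2}$. This is a weak-coupling regime of the kind studied in [10].

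Introduce the density fluctuations

$$\eta=\rho^{-1/2}\Big(\sum_j\delta_{x_j}-\rho\Big),\qquad \eta_k=N^{-1/2}\sum_je^{-ik\cdot x_j}.$$

Dropping a constant, $H=-\Delta+W$ with $W=\frac12\sum_k\hat v_k|\eta_k|^2$. Momentum sums exclude $k=0$, and the measure on configurations is normalized to one. The ground state $\Psi$, of energy $E$, is unique and positive, even among non-symmetric functions. The Bogoliubov quantities are

$$\omega_k=\sqrt{k^4+2k^2\hat v_k},\quad s_k=\frac{k^2}{\omega_k}=\frac1{1+2u_k},\quad \gamma_k=\frac{u_k^2}{1+2u_k},\quad E_B=\sum_kk^2u_k,$$

so that $\hat v_k=2k^2u_k(1+u_k)$. Let $N_e=N-N_0$ count the particles of nonzero momentum, and let $G(z)=\langle\Psi,z^{N_e}\Psi\rangle$.

**Theorem.** *For every $z\in[0,1]$,*

$$\lim_{\rho\to\infty}\limsup_{N\to\infty}\Big|\frac{\ln G(z)}V-\Lambda(z)\Big|=0,\qquad \Lambda(z)=-\frac12\int\!\frac{d^3k}{(2\pi)^3}\ln\big[1+(1-z^2)\gamma_k\big].\tag{2}$$

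The function $\Lambda$ is the one predicted by the pair generating functions of [4,5]. The essential point is that it holds for the exact state at infinite volume.

The proof has six steps. All estimates are meant for large $\rho$ and $N\ge N(\rho)$. Constants are independent of $N$ and $\rho$, and $o(V)$ refers to the order of limits in (2). For a positive, symmetric, translation invariant probability density $\mu$, with expectation $\mathbb E$, we write

$$\sigma=\nabla\ln\mu,\quad I=\mathbb E|\sigma|^2,\quad \mathrm{Ent}(\mu)=\mathbb E\ln\mu,\quad S(k)=\mathbb E|\eta_k|^2 .$$

The energy of $\sqrt\mu$ is $I/4+\mathbb EW$. For a random field we put $\|f\|_p^p=V^{-1}\mathbb E\int|f|^p\,dx$.

**First, we bound the local density.** Let $w=(3+3|x|+|x|^2)e^{-|x|}/192\pi$ be the kernel of $(1-\Delta)^{-4}$. Its derivatives up to order four are bounded by $Cw$, and $w(x+y)\le e^{|y|}w(x)$. Put

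$$\varphi=w*\eta,\qquad \nu=\rho^{-1}\sum_jw(\cdot-x_j)=1+\rho^{-1/2}\varphi .$$

We claim that every $\mu$ satisfies

$$V\|\varphi\|_2^2=\sum_k\hat w_k^2S(k)\le C(V+I+\mathbb EW).\tag{3}$$

Set $f=\Delta\varphi/(1+\nu)$. Integration by parts in each $x_j$ gives

$$\mathbb E[f\Delta\varphi]=\rho^{-1/2}\,\mathbb E\sum_j\nabla w(x-x_j)\cdot(\nabla_jf+f\sigma_j).$$

Since $|\Delta\varphi|\le C\sqrt\rho\,\nu$, the terms with $\nabla_jf$ sum to at most $C$. The others are at most $C|f|\sqrt\nu\,(\sum_jw(x-x_j)|\sigma_j|^2)^{1/2}$. By Cauchy–Schwarz,

$$\mathbb E\int\frac{(\Delta\varphi)^2}{1+\nu}\le C(V+I).$$

To treat large $\nu$, choose $k_0$ such that $\hat v_k\ge\hat v_0/2$ for $|k|\le k_0$. Choose a Schwartz function $\chi\ge0$ of integral one with $\hat\chi$ supported in that ball. Then $\nu\le C_1\chi*\nu=C_1(1+\rho^{-1/2}\chi*\varphi)$. Where $\nu>2C_1$, this gives $|\Delta\varphi|\le C\chi*\varphi$, and $\int(\chi*\varphi)^2\le CW$. We have thus bounded $\|\Delta\varphi\|_2$, which controls the modes $|k|>k_0$. The remaining modes are controlled by $W$. This proves (3).

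For $\mu=\Psi^2$ we also have

$$\|\nu\|_p\le C_p\qquad(p<\infty).\tag{4}$$

We use a particle-removal bound, as is also done in [9]. Adding a particle in the constant state raises the energy of (1) by at most $\hat v_0$. Hence $H-E\ge\rho^{-1}\sum_{j>1}v(x_1-x_j)-\hat v_0$. For $F=\nu(x_1)^{p/2}$ we have $\langle F\Psi,(H-E)F\Psi\rangle=\mathbb E|\nabla F|^2\le C\,\mathbb EF^2$, so

$$\mathbb E\Big[\nu(x_1)^p\rho^{-1}\sum_jv(x_1-x_j)\Big]\le C\,\mathbb E\,\nu(x_1)^p .$$

Divide the box into cubes $B$ of fixed small size, within which $v\ge v(0)/2$, and let $\rho m_B$ be their populations. Sum the last inequality over the distinguished particle. Positivity of $v$ on the left, and the Hölder and Young inequalities on the right, give $\mathbb E\sum m_B^{p+2}\le C\,\mathbb E\sum m_B^{p+1}$. Both sides are therefore $O(V)$, which proves (4).

**Second, we determine the energy and the structure factor.** An upper bound comes from the HFB state [4,11], extending $-\Delta+W$ to Fock space with the factor $N^{-1/2}$ in $\eta_k$ held fixed. Take a coherent zero mode and squeezed pairs with occupation $\gamma_k$ and amplitude $-\sqrt{\gamma_k(1+\gamma_k)}$. Fix the mean particle number at $N-N^{2/3}$. Wick's rule gives

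$$\langle|\eta_k|^2\rangle\le s_k+\frac2N\sum_q\gamma_q(1+\gamma_q)\le s_k+\frac C\rho .$$

Since $k^2\gamma_k+\hat v_ks_k/2=k^2u_k$, the energy is at most $E_B+CV/\rho$. The number variance is $O(N)$, so the particle number lies in $[N-2N^{2/3},N]$ with probability tending to one. The operator is nonnegative, and adding a particle in the constant state costs at most $C/\rho$. Therefore $E\le E_B+CV/\rho$.

For the converse, define the unit vector fields $X^k$ on configuration space and the functions $D_k$ by

$$X^k_j=N^{-1/2}\frac k{|k|}e^{-ik\cdot x_j},\qquad D_k=\eta_k+\frac i{|k|}X^k\cdot\sigma .$$

For any $\mu$ and any differentiable $F$, integration by parts gives

$$\mathbb E[D_kF]=-\frac i{|k|}\mathbb E[X^k\cdot\nabla F],\qquad \mathbb E[D_k\bar\eta_k]=1,\qquad \mathbb E|D_k|^2\ge\frac1{S(k)}.\tag{5}$$

For $\mu=\Psi^2$ one has $(H-E)\eta_k\Psi=k^2D_k\Psi$. The spectral moments of $H-E$ in the vector $\eta_k\Psi$ are thus $m_1=k^2$ and $m_2=k^4\mathbb E|D_k|^2$. The third is Puff's sum rule [12], obtained by evaluating $\frac12\langle[J^*,[H,J]]\rangle$ with $J=[H,\eta_k]$:

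$$m_3=k^2\omega_k^2+\frac{12k^2}N\sum_j\|k\cdot\nabla_j\Psi\|^2+\frac{2k^2}N\sum_p\hat F_k(p)S(p).$$

Here $F_k(x)=(1-\cos k\cdot x)\,k^{-2}(k\cdot\nabla)^2v(x)$, so $|\hat F_k(p)|\le Ck^2(1+k^2)^8\hat w_p^2$. Using (3), $\omega_k^2\ge ck^2$ and $m_2^2\le m_1m_3$, we find

$$\mathbb E|D_k|^2\le\frac{1+\epsilon_k}{s_k},\qquad S(k)\ge s_k(1-\epsilon_k),\qquad \epsilon_k=\frac{C(1+k^2)^8}\rho.\tag{6}$$

The same bounds hold uniformly when $v$ is replaced by $\lambda v$, $0<\lambda\le1$. Indeed, the constant trial state gives $I\le C\lambda V$ and $\mathbb EW\le CV$, so both error terms in $m_3$ are $O(\lambda)$, while $\omega_k^2\ge c\lambda k^2$.

Integrating $dE/d\lambda=\mathbb EW$ gives $|E(\lambda)-E_B(\lambda)|\le CV/\rho$. By concavity, $\mathbb EW\le[E(1)-E(1-\delta)]/\delta$ at $\lambda=1$. Taking $\delta=\rho^{-1/2}$ and using (6), we conclude that

$$|E-E_B|\le\frac{CV}\rho,\qquad \sum_k\hat v_k|S(k)-s_k|\le\frac{CV}{\sqrt\rho},\qquad I\le4\sum_kk^2\gamma_k+\frac{CV}\rho.\tag{7}$$

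By (5)–(7), the remainders $r_k=\eta_k-s_kD_k$ satisfy $\sum_k\hat v_k\mathbb E|r_k|^2\le CV\rho^{-1/2}$.

**Third, we bound the higher moments.** Call a real kernel $\kappa$ admissible of size $K$ if $\|(1-\Delta)^5\kappa\|_{L^1(\mathbb R^3)}\le K$ and $|\hat\kappa|^2\le K^2\hat v$. In the ground state, $f=\rho^{-1/2}\kappa*\eta$ then obeys

$$\|f\|_p^p\le C_pK^p\rho^{-7/5}\qquad(p\ge3).\tag{8}$$

The argument is an instance of Stein's method. Take $K=1$. Both $\kappa$ and $\nabla\kappa$ are convolutions of $w$ with integrable functions. By (4), $f$ and $\Gamma=\rho^{-1}\sum_j|\nabla\kappa(\cdot-x_j)|$ have bounded moments of all orders. By (3), $\|f\|_2\le C\rho^{-1/2}$.

In $f=N^{-1/2}\sum_k\hat\kappa_k\eta_ke^{ik\cdot x}$, substitute $\eta_k=s_kD_k+r_k$. The part containing $r_k$ has $L^2$ norm at most $C\rho^{-3/4}$. Multiply by $f|f|^{p-2}$, and apply (5) with $s_k/|k|\le C$:

$$\|f\|_p^p\le C\rho^{-1}\mathbb E[|f|^{p-2}\Gamma]+C\rho^{-3/4}\|f\|_{2p-2}^{p-1}\le C\rho^{-3/2}+C\rho^{-3/4}\|f\|_{2p-2}^{p-1}.$$

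A bound $\|f\|_p^p\le C_p\rho^{-\theta}$ for all $p\ge3$, with $\theta\le3/2$, therefore improves to the exponent $3/4+\theta/2$. Four iterations from $\theta=0$ give $45/32>7/5$, which proves (8).

Now let the particles perform independent Brownian motions $B_j(t)$, with generator $\Delta$, starting from $\Psi^2$. The bounds $\|\varphi\|_2\le C$, (4) and (8) persist uniformly in $t$. Given the initial positions, the mean of $f$ is the same field with kernel $e^{t\Delta}\kappa$. The rest is a sum of independent centered terms of size $O(1/\rho)$. By Rosenthal's inequality and (4), its $p$th moment is $O(\rho^{-p/2})$ for $p\ge2$. The same argument applies to $\nu$, and to fields in which the particles carry independent, bounded, centered weights.

**Fourth, we bound the entropy of the ground state:**

$$\mathrm{Ent}(\Psi^2)\le\frac12\sum_k(s_k-1-\ln s_k)+o(V).\tag{9}$$

For any $\mu$, let $\mu_t=e^{t\Delta}\mu$. Its structure factor is $S_t=1+e^{-2k^2t}(S-1)$. We use the standard identities [13]

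$$\partial_t\mathrm{Ent}(\mu_t)=-I(\mu_t),\qquad \partial_tI(\mu_t)=-2\,\mathbb E|\nabla^2\ln\mu_t|^2,$$

where matrix norms are Hilbert–Schmidt.

Divide the box into cubes of side $\ell\ge1$, with populations $N_B$ and mean population $\bar N=\rho\ell^3$. Condition $\mu_T$ on the cube occupied by each particle. The logarithmic Sobolev inequality on a product of cubes bounds the mean conditional entropy by $C\ell^2I(\mu_T)$.

By symmetry, what remains is the entropy of $(N_B)$ relative to the multinomial law. There are at most $[e(1+\bar N)]^{V/\ell^3}$ population patterns. By the method of types [14], each has multinomial probability at least $\exp[-\sum_B(N_B-\bar N)^2/\bar N]$ divided by this number. Moreover,

$$\mathbb E\sum_B\frac{(N_B-\bar N)^2}{\bar N}=\sum_k\ell^{-6}|\hat1_B(k)|^2S_T(k)\le\frac V{\ell^3}+\sum_ke^{-2k^2T}S(k).$$

Hence

$$\mathrm{Ent}(\mu)\le\int_0^TI(\mu_t)\,dt+C\ell^2I(\mu_T)+\frac{CV}{\ell^3}\ln(\rho\ell^3)+\sum_ke^{-2k^2T}S(k).\tag{10}$$

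Now take $\mu=\Psi^2$ and $t\le\ln\rho$. Define

$$\bar s_k=1-e^{-2k^2t}(1-s_k),\qquad g_k=k^2\Big(\frac1{\bar s_k}-1\Big),\qquad I_B(t)=\sum_k\frac{k^2(1-\bar s_k)^2}{\bar s_k}.$$

Then $0\le g_k\le\hat v_k$ and $\dot I_B=-2\sum g_k^2(1+\bar s_k)$. We compare $-\nabla^2\ln\mu_t$ with the Hessian of $Q=\frac12\sum g_k|\eta_k|^2/k^2$. This Hessian is the sum of $P=\sum g_kX^k\otimes\bar X^k$ and a block diagonal matrix with blocks $Z(x_j)$, where

$$Z(x)=-N^{-1/2}\sum_kg_k\frac{k\otimes k}{k^2}\eta_ke^{ik\cdot x}.$$

The symbol of $Z$ decays rapidly. Its derivatives of order $n\le2$ are $O((1+t)^2|k|^{1-n})$ at the origin. It therefore remains in $H^2(\mathbb R^3)$ after multiplication by any polynomial, and such symbols have integrable kernels. So the entries of $Z$, and their derivatives up to order eight, have admissible kernels of size $C(1+t)^2$.

In the rest of this step, $O(\cdot)$ absorbs powers of $\ln\rho$. Apply the identity

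$$\sum_jF(x_j)=\rho\int F+\rho\int(\nu-1)(1-\Delta)^4F$$

to $F=|Z|^2$ and $F=|Z|^4$. With $\|\nu-1\|_2\le C\rho^{-1/2}$ and (8), it gives

$$\mathbb E\sum_j|Z(x_j)|^2=\sum_kg_k^2S_t+O(V\rho^{-1/5}),\qquad \mathbb E\sum_j|Z(x_j)|^4=O(V\rho^{-1/5}).$$

For $k\ne q$ we have $|\bar X^k\cdot X^q|^2\le|\eta_{k-q}|^2/N$. Also $\sum_kg_kg_{k+p}\le CV\hat w_p^2$. Thus $\mathbb E|P|^2\le\sum g_k^2+CV/\rho$. The diagonal blocks of $P$ are $O(1/\rho)$, so the cross term with $Z$ is $O(V\rho^{-1/2})$. Altogether,

$$\mathbb E|\nabla^2Q|^2\le\sum_kg_k^2(1+S_t)+O(V\rho^{-1/5}).$$

On the other hand, integration by parts gives

$$\begin{aligned}-\mathbb E[\nabla^2\ln\mu_t:\nabla^2Q]&=\mathbb E[\sigma\cdot\nabla^2Q\,\sigma]-\mathbb E\Delta^2Q\\&\ge\sum_kg_kk^2\Big(\frac1{S_t}-S_t\Big)-\mathbb E\sum_j|Z(x_j)||\sigma_j|^2 .\end{aligned}$$

We used $\mathbb E\Delta^2Q=2\sum g_kk^2(S_t-1)$ and $\mathbb E|X^k\cdot\sigma|^2\ge k^2(1/S_t-2+S_t)$, which follows from (5).

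By convexity of $1/S$, replacing $S_t$ by $\bar s$ in the last two displays costs at most $C\sum\hat v_k(1+k^2)|S-s_k|$. This is $O(V\rho^{-1/4})$ by (3), (7) and Cauchy–Schwarz. For the final term we use

$$|Z||\sigma_j|^2\le\epsilon|\sigma_j|^2+\epsilon|\sigma_j|^4+\epsilon^{-3}|Z|^4,\qquad \epsilon=\rho^{-1/20}.$$

We also use $\mathbb E|\sigma_j|^4\le C\,\mathbb E|\nabla_j^2\ln\mu_t|^2$, which follows from $\mathbb E|\sigma_j|^4=-\mathbb E\,\mathrm{div}_j(|\sigma_j|^2\sigma_j)$. The inequality $|A|^2\ge2A:A'-|A'|^2$ now yields

$$(1+C\epsilon)\,\mathbb E|\nabla^2\ln\mu_t|^2\ge\sum_kg_k^2(1+\bar s_k)-O(V\rho^{-1/20}).$$

Since $I_B(0)=4\sum k^2\gamma_k$, (7) gives $I(\mu_t)\le I_B(t)+O(V\rho^{-1/20})$.

Insert this into (10) with $T=\ln\rho$ and $\ell\sim\ln\rho$. The integral $\int_0^\infty I_B\,dt$ equals the sum in (9). The second term of (10) is $o(V)$ because $I_B(T)\le CVT^{-5/2}$. The third is $o(V)$ by the choice of $\ell$, and the fourth by (3) and (7). This proves (9).

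**Fifth, we prove the upper bound in (2).** We need a bound of Debye–Hückel type. Let $\xi_1,\dots,\xi_N$ be independent, identically distributed, centered vectors in a real Hilbert space, with $|\xi_j|\le\delta$. If $\mathcal C$ is the covariance of their sum, then

$$\ln\mathbb E\,e^{-\frac12|\sum\xi_j|^2}\le-\frac12\ln\det(1+\mathcal C)+C(1+\|\mathcal C\|)^4N\delta^4.\tag{11}$$

By projection it suffices to treat finite dimension. We use the sine-Gordon representation. With $y$ standard Gaussian and $\xi'=\xi_1-\xi_2$, the expectation is

$$\mathbb E_y\big(\mathbb E\,e^{iy\cdot\xi_1}\big)^N\le\mathbb E_y\exp\Big[-\frac N2\mathbb E(1-\cos y\cdot\xi')\Big]=\det(1+\mathcal C)^{-1/2}\,\mathbb E_*e^{R(y)}.$$

Here $\mathbb E_*$ is Gaussian with covariance $(1+\mathcal C)^{-1}$, $R(y)=\frac N2\mathbb E\,q(y\cdot\xi')$, and $q(t)=t^2/2-1+\cos t$.

Since $q(t)\le\min(t^2/2,t^4/24)$, we have $q(t+t')\le(\frac12+\epsilon)t'^2+C\epsilon^{-4}t^4$ for $0<\epsilon\le1$. To see this, distinguish whether $|t|\le\epsilon|t'|/3$. Taking $\epsilon=1/(2+2\|\mathcal C\|)$ gives

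$$R(y+y')\le R_4(y)+\tfrac12y'\cdot(1+\mathcal C)y',\qquad R_4(y)=C\epsilon^{-4}N\,\mathbb E(y\cdot\xi')^4 .$$

The dual form of Talagrand's Gaussian transport inequality [15] states that such a bound implies $\ln\mathbb E_*e^R\le\mathbb E_*R_4$. This proves (11).

Now $z^{N_e}=\bigotimes_j[z+(1-z)\Pi_j]$, where $\Pi_j$ averages over $x_j$. This operator replaces each particle, with probability $1-z$, by a uniformly distributed one. Define

$$\mathcal A=e^{-T(H-E)}z^{N_e}e^{-T(H-E)},\qquad T=\ln\rho .$$

Its largest eigenvalue $\lambda$ satisfies $\lambda\ge G(z)$. Since $\mathcal A$ improves positivity, the corresponding normalized eigenvector $\Phi$ is positive, symmetric and translation invariant.

We may assume $\lambda\ge e^{V\Lambda(z)}$, since otherwise the bound is proved. As $\|e^{T(H-E)}\Phi\|\le1/\lambda$, Jensen's inequality shows that $\Phi$ has energy $O(V)$. Then (3) and (10), with time and cube size of order one, give $\mathrm{Ent}(\Phi^2)\le CV\ln\rho$. Jensen's inequality also gives $\langle1,\Phi\rangle^2\ge e^{-\mathrm{Ent}(\Phi^2)}$. Thus, for $m=\lceil\ln^2\rho\rceil$,

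$$\ln G(z)\le m^{-1}\ln\langle1,\mathcal A^m1\rangle+o(V).$$

By the Feynman–Kac formula, $\langle1,\mathcal A^m1\rangle=e^{2mTE}\,\mathbb E\exp(-\int_0^{2mT}W\,dt)$. The paths are independent stationary Brownian motions, resampled as above at times $T,3T,\dots$. Apply (11) to $\xi_j(t,k)=(\hat v_k/N)^{1/2}e^{-ik\cdot x_j(t)}$. Then $\delta^2\le CmT/\rho$ and $\|\mathcal C\|\le CmT$, so the error is at most $CV(mT)^6/\rho=o(V)$.

In mode $k$ the covariance is $\hat v_ke^{-k^2|t-t'|}$, multiplied by $z$ for each intervening resampling time. This is also the covariance of $\sqrt{\hat v_k}(c+c^*)$ for an oscillator with transfer operators $e^{-tk^2c^*c}$ and $z^{c^*c}$. Consequently,

$$\det(1+\mathcal C)^{-1/2}=\prod_k\langle0|\big(e^{-Th_k}z^{c^*c}e^{-Th_k}\big)^m|0\rangle,\qquad h_k=k^2c^*c+\tfrac12\hat v_k(c+c^*)^2 .$$

The operator $h_k$ has ground energy $k^2u_k$ and gap $\omega_k$. In its squeezed ground state, $\langle z^{c^*c}\rangle=[1+(1-z^2)\gamma_k]^{-1/2}$. Bounding each factor by an operator norm gives

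$$\ln G(z)\le2T(E-E_B)+\sum_k\ln\min\Big\{1,\ [1+(1-z^2)\gamma_k]^{-1/2}+2e^{-T\omega_k}\Big\}+o(V).$$

The first term is $o(V)$ by (7). All terms of the sum are nonpositive, so we may restrict it to a compact set avoiding $k=0$, take the limits, and then enlarge the set. The result is $\ln G(z)\le V\Lambda(z)+o(V)$.

**Sixth, we prove the lower bound.** The case $z=1$ is trivial. We take $0<z<1$; for $z=0$, omit the labels below and put $\beta=0$.

Give the particles independent labels $\tau_j\in\{0,1\}$ of mean $z$, and define

$$\mathbf e_j=\Big(1,\frac{\tau_j-z}{\sqrt{z(1-z)}}\Big),\qquad \mathbf i=(1,0),\qquad \mathbf n=(\sqrt z,\sqrt{1-z}).$$

The two-component fluctuation field is $\boldsymbol\eta=\rho^{-1/2}(\sum_j\mathbf e_j\delta_{x_j}-\rho\,\mathbf i)$. Its combination $\mathbf n\cdot\boldsymbol\eta_k=(zN)^{-1/2}\sum_j\tau_je^{-ik\cdot x_j}$ involves only particles with $\tau_j=1$.

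Let $\beta$ be even and smooth, with $0\le\beta\le u$ and compact support in $\{k\ne0:\hat v_k>0\}$. Put $h=\exp(-\frac12\sum\beta_k|\mathbf n\cdot\boldsymbol\eta_k|^2)$. Since $z^{N_e}=\mathbb E_\tau\prod_{j:\tau_j=0}\Pi_j$, Cauchy–Schwarz and (11) give

$$\ln G(z)\ge\ln\frac{(\mathbb E_\tau\langle\Psi,h\rangle)^2}{\mathbb E_\tau\|h\|^2}\ge2\ln\mathbb E_\tau\langle\Psi,h\rangle+\frac12\sum_k\ln(1+2\beta_k)-o(V).\tag{12}$$

Fix $T$. Constants may now depend on $T$ and $\beta$. We use the Boué–Dupuis inequality [16]: for a bounded functional $F$ and a bounded adapted drift $b$,

$$-\ln\mathbb E\,e^{-F(B)}\le\mathbb E\Big[F\Big(B+\int_0^\cdot b\Big)+\frac14\int|b|^2dt\Big].$$

Write $\langle\Psi,h\rangle=e^{TE}\int\Psi^2\,(e^{-TH}h)/\Psi$, and apply Jensen's inequality followed by this bound. We obtain

$$\ln\mathbb E_\tau\langle\Psi,h\rangle\ge TE-\tfrac12\mathrm{Ent}(\Psi^2)-\mathbb E\Big[\int_0^T\big(W+\tfrac14|b|^2\big)dt-\ln h\Big].\tag{13}$$

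Here $W$ and $h$ are evaluated on $x_j(t)=B_j(t)+\int_0^tb_j$, the latter at time $T$, and $B(0)$ has law $\Psi^2$.

Choose $b_j=\rho^{-1/2}\mathbf e_j\cdot Y_t(B_j(t))$, where $Y_t$ is an adapted pair of vector fields. Suppose that $Y$ and its spatial derivatives up to order eight are bounded by $C\rho^{1/5}$. Let $\boldsymbol\eta^0_t$ be the field of the free paths $B_j$. We claim that the actual field satisfies

$$\|w*(\boldsymbol\eta_t-\boldsymbol\eta^Y_t)\|_2\le C\rho^{-1/10},\qquad \boldsymbol\eta_t^Y=\boldsymbol\eta_t^0-\int_0^te^{(t-t')\Delta}\,\mathrm{div}\,Y_{t'}\,dt'.\tag{14}$$

Each displacement is at most $C\rho^{-3/10}$. Expanding $w*\boldsymbol\eta_t$ to first order therefore leaves a remainder bounded by $C\rho^{-1/10}\nu$. The first-order term is

$$-\rho^{-1}\int_0^tdt'\sum_j\mathbf e_j\mathbf e_j^{T}\,Y_{t'}(B_j(t'))\cdot\nabla w(x-B_j(t)).$$

Given the paths up to time $t'$, the summands are independent. Replacing them by their conditional means costs $C\rho^{-3/10}$ in $L^2$. Next,

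$$\rho^{-1}\sum_j\mathbf e_j\mathbf e_j^T\delta_{B_j(t')}=\mathbb 1+\rho^{-1/2}\Xi,$$

where the entries of $\Xi$ are fixed linear combinations of the components of $\boldsymbol\eta^0_{t'}$. The identity matrix produces the integral in (14). Multiplication by $Y$ has norm at most $C\rho^{1/5}$ on $H^{-8}$, and $\|w*\Xi\|_2\le C$. Also $\|\nabla e^{t\Delta}\|\le Ct^{-1/2}$. So $\Xi$ contributes at most $C\rho^{-3/10}$, which proves (14).

The same decomposition gives $\mathbb E|b|^2=\mathbb E\int|Y|^2dx+O(V\rho^{-1/10})$. Since $\hat v,\beta\le C\hat w^2$, the expectation in (13) equals, up to $o(V)$ whenever $\|Y_t\|_2\le C$, the quadratic cost

$$\mathcal J(Y)=\mathbb E\int_0^T\!\Big[\frac14\!\int|Y_t|^2dx+\frac12\sum_k\hat v_k|\mathbf i\cdot\boldsymbol\eta^Y_k(t)|^2\Big]dt+\frac12\mathbb E\sum_k\beta_k|\mathbf n\cdot\boldsymbol\eta^Y_k(T)|^2 .$$

To choose $Y$, solve backwards, for each $k$, the $2\times2$ Riccati equation

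$$\dot U=2k^2(U+U^2)-\hat v_k\mathbf i\mathbf i^T,\qquad U_T=\beta_k\mathbf n\mathbf n^T .$$

Its solution is nonnegative, bounded by $C\hat v_k$, and Schwartz in $k$. Define $Y^*$ by the linear Volterra equation $Y^*_t=-2\nabla U_t\boldsymbol\eta_t^{Y^*}$. Its Neumann series expresses $(1-\Delta)^6Y_t^*$ through admissible kernels acting on $\boldsymbol\eta^0_{t'}$, $t'\le t$. Hence $\|Y^*_t\|_2\le C$, and (8) gives $\|(1-\Delta)^6Y^*_t\|_3^3\le C\rho^{1/10}$.

Truncate the components of $(1-\Delta)^6Y^*$ at $\pm\rho^{1/5}$ and apply $(1-\Delta)^{-6}$. The resulting field $Y$ has the required derivative bounds, and $\|Y_t-Y_t^*\|_2^2\le C\rho^{-1/10}$. Therefore $\mathcal J(Y)=\mathcal J(Y^*)+o(V)$.

The value $\mathcal J(Y^*)$ depends only on the covariance of $\boldsymbol\eta^0$. This is exactly the covariance of Ornstein–Uhlenbeck modes with rate $k^2$, unit stationary variance and initial covariance $\Sigma_k=\mathrm{diag}(S(k),1)$. For those modes, Itô's formula applied to $\frac12\boldsymbol\eta_k^\dagger U\boldsymbol\eta_k$ gives

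$$\mathcal J(Y^*)=\sum_k\Big[\frac12\mathrm{tr}(U_0\Sigma_k)+k^2\int_0^T\mathrm{tr}\,U_t\,dt\Big].$$

By (7), we may replace $S(k)$ by $s_k$ at a cost $o(V)$. Put $U'=U-u_k\mathbf i\mathbf i^T$ and $M=\mathbb 1+U+u_k\mathbf i\mathbf i^T\ge\mathbb 1$. The Riccati equation becomes $\dot U'=k^2(MU'+U'M)$, whence

$$k^2\int_0^T\mathrm{tr}\,U'\,dt=\frac12\ln\frac{\det M_T}{\det M_0},\qquad |U_0'|\le e^{-2k^2T}|U_T'|\le2u_ke^{-2k^2T}.$$

Here $\det M_T=(1+u_k)(1+\beta_k)-zu_k\beta_k$. As $T\to\infty$, we have $\det M_0\to1+2u_k$ and $\mathrm{tr}(U_0\Sigma_k)\to u_ks_k=(1-s_k)/2$.

Insert these results, together with (7) and (9), into (13) and (12). Take $N\to\infty$, then $\rho\to\infty$, then $T\to\infty$; dominated convergence applies because $u$ is integrable. The lower limit of $V^{-1}\ln G(z)$ is at least

$$\int\frac{d^3k}{(2\pi)^3}\ln\frac{\sqrt{(1+2u)(1+2\beta)}}{(1+u)(1+\beta)-zu\beta}.$$

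Finally, let $\beta$ increase to $zu/[1+(1-z)u]$. The argument of the logarithm becomes $[1+(1-z^2)\gamma]^{-1/2}$. This completes the proof of the theorem. ∎

We can now read off how the condensate is populated. On $0<z<1$, $\Lambda$ is smooth and $z\Lambda'(z)$ increases from $0$ to the Bogoliubov depletion density $\bar y=\int\gamma_k\,d^3k/(2\pi)^3$. In the order of limits of (2),

$$\frac1V\ln\mathrm{Prob}(N_0\ge N-yV)\longrightarrow-\mathcal R(y),\qquad \mathcal R(y)=\sup_{0<z\le1}[y\ln z-\Lambda(z)],\tag{15}$$

for $0\le y\le\bar y$. The upper bound is Chebyshev's inequality. For the lower bound, reweight the distribution by $z^{N_e}$. By (2) and Chebyshev's inequality, $N_e/V$ then concentrates at $z\Lambda'(z)$. Choose this value just below $y$ and undo the reweighting. The case $y=0$ is (2) at $z=0$.

As $y\uparrow\bar y$, we have $\mathcal R(y)\sim(\bar y-y)^2/2b_2$, where $b_2=2\int\gamma_k(1+\gamma_k)\,d^3k/(2\pi)^3$. The Gaussian envelope of [4] is thus the quadratic approximation to the exact rate function. No squeezing of the zero mode enters the result.

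To reach the contact interaction of [3,4], replace $\hat v_k$ by $\hat v_{rk}$ and let the range $r$ tend to zero after the limits in (2). Dominated convergence applies because $\hat v_k\le\hat v_0=8\pi\rho a$. The substitution $|k|=\sqrt{16\pi\rho a}\,\sinh\theta$ gives $\gamma_k=1/(e^{4\theta}-1)$. Expanding the logarithm in $e^{-4\theta}$ and integrating term by term, we get

$$\frac{\Lambda(z)}\rho=-128\sqrt{\frac{\rho a^3}\pi}\ \sum_{n\ge1}\frac{1-z^{2n}}{(16n^2-1)(16n^2-9)}.\tag{16}$$

The first two derivatives with respect to $\ln z$ at $z=1$ are $\frac83\sqrt{\rho a^3/\pi}$ and $2\sqrt{\pi\rho a^3}$. These are the classical depletion and the fluctuation coefficient of [3,4]. At $z=0$ the sum equals $(3\pi-8)/144$. The probability that every particle is condensed therefore obeys

$$\frac1N\ln\mathrm{Prob}(N_0=N)\sim-\frac{8(3\pi-8)}{9\sqrt\pi}\sqrt{\rho a^3}.\tag{17}$$

In conclusion, the pair statistics previously derived from approximate states governs the exact ground state in the thermodynamic limit, at weak coupling and to exponential accuracy. This holds for every depletion between zero and the Bogoliubov value.

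Three issues remain. The interaction here is soft, with a range much larger than the interparticle distance, so (16) is not proved for hard spheres or for the fixed potentials of [9]. We have not treated depletions above $\bar y$; the formula for $\Lambda$ ceases to be real for $z>1$. Finally, (15) concerns deviations of order $V$. It identifies the curvature of the rate function, but a bound on the variance itself, or a central limit theorem on the scale $\sqrt V$, would require further control of the long-wavelength modes.

---

[1] R. Lopes et al., Phys. Rev. Lett. **119**, 190404 (2017).

[2] M. A. Kristensen et al., Phys. Rev. Lett. **122**, 163601 (2019).

[3] S. Giorgini, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **80**, 5040 (1998).

[4] P. Navez, *Bose-Einstein Condensate: a Superposition of Macroscopically Squeezed States*, arXiv:cond-mat/9804232.

[5] V. V. Kocharovsky, Vl. V. Kocharovsky and M. O. Scully, Phys. Rev. Lett. **84**, 2306 (2000).

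[6] P. T. Nam and S. Rademacher, arXiv:2307.10622; D. Mitrouskas and P. Pickl, arXiv:2307.11062.

[7] S. Rademacher, arXiv:2410.13576.

[8] F. Coudreuse, S. Rademacher and O. Tse, arXiv:2609.10840.

[9] OpenAI, *Quantum Depletion for Fixed Bounded Repulsive Potentials* and *Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas*, preprints, github.com/openai/math (2026).

[10] A. Giuliani and R. Seiringer, arXiv:0811.1166; J. Dereziński and M. Napiórkowski, arXiv:1305.3641.

[11] M. Girardeau and R. Arnowitt, Phys. Rev. **113**, 755 (1959).

[12] R. D. Puff, Phys. Rev. **137**, A406 (1965).

[13] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[14] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Ch. 11.

[15] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

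[16] M. Boué and P. Dupuis, Ann. Probab. **26**, 1641 (1998).
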